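\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm,top=3cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{setup}{Setup}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}

\begin{document}

\title[Collapsing limits without second order estimates]{Collapsing limits of K\"ahler metrics without second order estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y. Zhang proved that, on a Calabi-Yau fibration over a curve or a product of two such fibrations, a K\"ahler-Ricci flow with Ricci curvature bounded below converges in Gromov-Hausdorff topology to the base with its generalized K\"ahler-Einstein metric. We give a short proof of this theorem and of its analogues for the continuity method, including the sharp asymptotics of the limiting metric. The proof needs no pointwise estimate for the collapsing metrics and no theory of limit spaces. Convergence as currents, convergence of volume forms and one intersection number show that the fibration is almost $1$-Lipschitz in the mean, and Bishop-Gromov comparison then identifies the limit.
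\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setups}
The subject of this note is the collapsing theorem of Y. Zhang \cite{Z}. We first fix the fibrations and the limiting metric.

\begin{setup}\label{setup1}
The map $f:X\to Y$ is a holomorphic surjection with connected fibers between compact connected K\"ahler manifolds $(X,\omega_0)$ and $(Y,\chi)$, of dimensions $n>k\ge1$. Its set of critical values is $S$, and $Y_{reg}:=Y\setminus S$, $X_{reg}:=f^{-1}(Y_{reg})$.
\end{setup}

\begin{setup}[Calabi-Yau case]\label{setup2}
In Setup \ref{setup1}, suppose $2\pi c_1(K_X)=f^*[\chi]$. Suppose also that either $k=1$, or $f=f_1\times f_2$ and $\chi=\chi_1+\chi_2$ for two such fibrations $f_i:X_i\to(Y_i,\chi_i)$ over curves. The metric $\omega_0$ need not be a product. Choose a smooth volume form $\Omega>0$ with $\ddb\log\Omega=f^*\chi$.
\end{setup}

\begin{setup}[Fano case]\label{setup3}
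In Setup \ref{setup1}, suppose $[\omega_0]+2\pi c_1(K_X)=f^*[\chi]$ and $k=1$. Choose a smooth volume form $\Omega>0$ with $\ddb\log\Omega=f^*\chi-\omega_0$.
\end{setup}

Let $V_0$ be the integral of $\omega_0^{n-k}$ over a smooth fiber. In Setups \ref{setup2} and \ref{setup3} the limiting current $\omega_Y$ is defined by
\begin{equation}\label{gke}
\omega_Y=\chi+\ddb\psi,\qquad \binom nk V_0\,\omega_Y^k=e^{\psi}f_*\Omega .
\end{equation}
This equation has exactly one bounded $\chi$-plurisubharmonic solution $\psi$, and $\omega_Y$ is a smooth K\"ahler metric on $Y_{reg}$; see \cite{ST07,ST12,EGZ09,ZZ2}. We write $(\overline Y,d_Y)$ for the metric completion of $(Y_{reg},\omega_Y)$.

\begin{thm}[{\cite[Theorems 1, 3(1), 6]{Z}}]\label{thm1}
In Setup \ref{setup2} or \ref{setup3}, $(\overline Y,d_Y)$ is a compact length space homeomorphic to $Y$. If $k=1$ and $s$ is a coordinate centered at a point of $S$, there are $\beta\in\mathbb Q_{>0}$ and $N\in\{1,\dots,n\}$ such that, for small $s\ne0$,
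\begin{equation}\label{asymp}
\omega_Y\asymp|s|^{-2(1-\beta)}(-\log|s|)^{N-1}\sqrt{-1}\,ds\wedge d\bar s .
\end{equation}
\end{thm}

Here $\asymp$ means that the ratio of the two sides lies between two positive constants. For elliptic surfaces, \eqref{asymp} goes back to Song-Tian \cite{ST07} and Hein \cite{He}.

\subsection{The K\"ahler-Ricci flow}
In Setup \ref{setup2} the flow
\begin{equation}\label{krf}
\partial_t\omega(t)=-Ric(\omega(t))-\omega(t),\qquad\omega(0)=\omega_0,
\end{equation}
exists up to time $T=\infty$. The main theorem is the following case of a conjecture of Song and Tian \cite{ST07}.

\begin{thm}[{\cite[Theorems 2, 3(2)]{Z}}]\label{thm2}
In Setup \ref{setup2}, if the solution of \eqref{krf} has a uniform lower Ricci curvature bound, then $(X,\omega(t))\to(\overline Y,d_Y)$ in Gromov-Hausdorff topology as $t\to\infty$.
\end{thm}

\subsection{The continuity method}
By La Nave and Tian \cite{LaT}, each of the equations
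\begin{align}
(1+t)\omega(t)&=\omega_0-tRic(\omega(t))&&\text{(Setup \ref{setup2}, $T=\infty$)},\label{cm1}\\
\omega(t)&=\omega_0-tRic(\omega(t))&&\text{(Setup \ref{setup3}, $T=1$)}\label{cm2}
\end{align}
has a K\"ahler solution for $t\in[0,T)$.

\begin{thm}[{\cite[Theorems 4, 5, 7]{Z}}]\label{thm3}
For the solution of \eqref{cm1} or \eqref{cm2}, $(X,\omega(t))\to(\overline Y,d_Y)$ in Gromov-Hausdorff topology as $t\to T$.
\end{thm}

\subsection{Earlier proofs and a general result}
The proofs in \cite{Z} start from the Schwarz lemma, the local second order estimates of \cite{ST07,FZ}, and the locally uniform convergence $\omega(t)\to f^*\omega_Y$ on $X_{reg}$ established by Tosatti, Weinkove and Yang \cite{TWY}. Over a curve, paths are then rerouted around the singular fibers as in \cite{ZZ1}. For products, the limit is identified through the Cheeger-Colding theory of renormalized measures.

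Song, Tian and Zhang \cite{STZ} later identified the limit of the continuity method over canonical models of any dimension. Their argument is the closest to ours. It combines the locally uniform convergence with the Schwarz lemma, the diameter bound of \cite{FGS}, logarithmic cutoffs and a lemma of Gromov, to show that a geodesic can be kept uniformly away from the singular fibers. For the flow, the Ricci hypothesis was removed by Li-Tosatti \cite{LiT} and, over general bases, by Lee-Tosatti-Zhang \cite{LTZ}, using \cite{TWY} and Perelman's reduced volume. Fong and Liu \cite{FL} gave another proof by Lipschitz approximation, relying on local metric estimates, volume noncollapsing and the RCD structure of the base \cite{Sz}. Those three papers prove more than Theorem \ref{thm2}, and we do not recover their results.

Our point is that Theorems \ref{thm2} and \ref{thm3} require none of these tools. They follow, for curves and products at once, from the next criterion. Write $\mu_t:=\omega(t)^n/\int_X\omega(t)^n$.

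\begin{thm}\label{thm4}
In Setup \ref{setup1}, let $\omega_Y\in[\chi]$ be a closed positive current with bounded potential. Suppose it is a K\"ahler metric on $Y_{reg}$ with compact completion $(\overline Y,d_Y)$. Let $\omega(t)$ be K\"ahler metrics in the classes $(1-\varepsilon)f^*[\chi]+\varepsilon[\omega_0]$, where $\varepsilon=\varepsilon(t)\to0^+$ as $t\to T$. Assume that
\begin{itemize}
\item[(1)] $\omega(t)\to f^*\omega_Y$ as currents;
\item[(2)] $\mu_t\to\mu$ in total variation, for a smooth positive volume form $\mu$;
\item[(3)] $Ric(\omega(t))\ge-\Lambda\omega(t)$ for a constant $\Lambda$.
\end{itemize}
Then $(X,\omega(t))\to(\overline Y,d_Y)$ in Gromov-Hausdorff topology.
\end{thm}

The main step is Lemma \ref{lem1}. If $\lambda_j$ are the nonzero eigenvalues of $f^*\omega_Y$ relative to $\omega(t)$, then cohomology controls the mean of $\sum\lambda_j$, while (1) controls the mean of $\sum\lambda_j^{-1}$. Both bounds equal $k$ in the limit, so $\lambda+\lambda^{-1}\ge2$ forces $\lambda_j\to1$. The resulting integral estimate extends up to the singular fibers. It is therefore enough that geodesics miss those fibers, as almost all of them do.

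\subsection{Organization of this paper}
Section \ref{sec2} checks (1) and (2) for the three equations. Section \ref{sec3} proves Theorem \ref{thm1}. The new argument is in Section \ref{sec4}, which proves Theorem \ref{thm4} independently of the preceding sections and deduces Theorems \ref{thm2} and \ref{thm3}. Beyond the facts stated above about $\omega(t)$ and $\omega_Y$, we quote Yau's theorem, the uniform $L^\infty$-estimate for Monge-Amp\`ere equations, resolution of singularities and Bishop-Gromov comparison.

\section{Weak convergence of the flow and the continuity method}\label{sec2}

Put $\varepsilon=e^{-t}$, $(1+t)^{-1}$ and $1-t$ for \eqref{krf}, \eqref{cm1} and \eqref{cm2} respectively. Functions on $Y$ are identified with their pullbacks, and $C$ denotes constants independent of $t$. Define $\hat\omega$ and $v$ by
$$\hat\omega=(1-\varepsilon)f^*\chi+\varepsilon\omega_0,\qquad\omega(t)^n=\varepsilon^{n-k}e^v\Omega .$$
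Since $-Ric(\omega(t))=\ddb(v+\log\Omega)$, we have $\omega(t)=\hat\omega+\ddb\varphi$, where
$$\dot\varphi+\varphi=v,\ \ \varphi(0)=0\quad\text{for \eqref{krf}},\qquad\quad\varphi=(1-\varepsilon)v\quad\text{for \eqref{cm1}, \eqref{cm2}}.$$
Expanding $\hat\omega^n$ and integrating \eqref{gke}, we get $\hat\omega^n\le C\varepsilon^{n-k}\Omega$ and
\begin{equation}\label{mass}
\int_Xe^v\Omega\longrightarrow\binom nkV_0\int_Y\chi^k=\int_Xe^\psi\Omega .
\end{equation}

\begin{prop}\label{prop1}
Under the hypotheses of Theorem \ref{thm2} or \ref{thm3}, conditions (1) and (2) of Theorem \ref{thm4} hold with $\mu=e^\psi\Omega/\int_Xe^\psi\Omega$.
\end{prop}

This is essentially known \cite{ST07,ST12,TWY,ZZ1,ZZ2}. As it is often stated for rational classes, we include a proof, based on the barrier method of Song and Tian.

\begin{proof}
\emph{Step 1: $|\varphi|\le C$ when $\varepsilon\le\frac12$.} At a spatial maximum of $\varphi$ we have $\omega(t)\le\hat\omega$ and hence $v\le C$. The maximum principle gives $\varphi\le C$. Along the flow,
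\begin{equation}\label{vdot}
\ddot\varphi+\dot\varphi=\dot v=-tr_{\omega(t)}Ric(\omega(t))-k\le C,
\end{equation}
so $\dot\varphi\le C$. Thus $v\le C$ in all cases. Also $\sup v\ge-C$ by \eqref{mass}, which gives $\sup\varphi\ge-C$.

The $L^\infty$-estimate of \cite{EGZ08,DP} says the following: if $0<\tau\le1$ and $f^*\chi+\tau\omega_0+\ddb\phi$ is a K\"ahler form whose $n$-th power is at most $A\tau^{n-k}\Omega$, then $\sup\phi-\inf\phi\le C(A)$, independently of $\tau$. Applying it to $\omega(t)/(1-\varepsilon)$ finishes this step.

\emph{Step 2: $\liminf_{t\to T}\varphi\ge\psi$ on $X_{reg}$.} By \eqref{gke}, Yau's theorem \cite{Y} applies on each smooth fiber and gives a function $\rho$ such that $\omega_\rho:=\omega_0+\ddb\rho$ is positive on the fibers and
$$\binom nkf^*\omega_Y^k\wedge\omega_\rho^{n-k}=e^\psi\Omega .$$
Normalized to have fiberwise mean zero, $\rho$ is smooth on $X_{reg}$ by the implicit function theorem. Since $S$ is a divisor or empty, there is a smooth $b\le0$ on $Y_{reg}$ with $\chi+\ddb b\ge0$ and $b\to-\infty$ at $S$: take a small multiple of the logarithm of the norm of a defining section.

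For $0<\delta<\frac14$ set
$$u:=(1-\delta)\psi+\delta b-\delta(\sup|\psi|+4k+2),\quad\text{so that}\quad u+\delta<\psi+k\log(1-2\delta).$$
By Step 1, for all large $M$ we have $\varphi>u+1$ on the boundary of the compact set $K=\{b\ge-M\}\subset X_{reg}$. When $\varepsilon$ is small, $H:=\varphi-u-\varepsilon\rho$ is therefore positive on $\partial K$, and on $K$
$$\hat\omega+\ddb(u+\varepsilon\rho)\ge(1-2\delta)f^*\omega_Y+\varepsilon\omega_\rho>0 .$$
The middle form has $n$-th power $\varepsilon^{n-k}\big((1-2\delta)^k+O(\varepsilon)\big)e^\psi\Omega>\varepsilon^{n-k}e^{u+\delta}\Omega$. So $v>u+\delta$ at any interior spatial minimum of $H$. For the continuity method, $H=(1-\varepsilon)v-u-\varepsilon\rho>0$ at such a point once $\varepsilon$ is small. For the flow, $\partial_t(e^tH)=e^t(v-u)>0$ there, so $e^tH$ is bounded below on $K$. In both cases $\liminf\varphi\ge u$ on $K$. Now let $M\to\infty$ and then $\delta\to0$.

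\emph{Step 3: convergence in $L^1$.} Put
$$h=v-\psi,\qquad a(t)=\int_Xh\,d\mu,\qquad E(t)=\int_X(e^h-1-h)\,d\mu\ge0 .$$
By \eqref{mass}, $E=-a+o(1)$. By Steps 1, 2 and Fatou's lemma, $\liminf\int(\varphi-\psi)\,d\mu\ge0$. For the continuity method $v=\varphi+O(\varepsilon)$, so $E\to0$.

For the flow, $\varphi-\psi=\int_0^te^{s-t}h(s)\,ds-e^{-t}\psi$. Hence $\int_0^te^{s-t}E(s)\,ds\to0$, and so $\int_t^{t+1}|a|\to0$. By \eqref{vdot}, $a(t)\ge r^{-1}\int_t^{t+r}a-Cr$ for every $r\in(0,1)$. Thus $\liminf a\ge0$, and again $E\to0$.

Finally, $|h|+|e^h-1|\le\delta+C_\delta(e^h-1-h)$ for every $\delta>0$. So $e^v\to e^\psi$ in $L^1$, which gives (2). Also $v\to\psi$, and with it $\varphi\to\psi$, in $L^1$, which gives (1).
\end{proof}

\section{The limiting metric on the base}\label{sec3}

Like \cite{Z}, which follows \cite{EFM}, we resolve the singular fiber and take logarithms; see also \cite{BJ}. Pushing forward product measures reduces the fiber integral to a convolution in one variable.

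\begin{proof}[Proof of Theorem \ref{thm1}]
First let $k=1$. Since $\psi$ is bounded, $\omega_Y\asymp f_*\Omega$ by \eqref{gke}. By Hironaka's theorem there is a modification $\pi:\hat X\to X$, with $\hat X$ smooth, which is an isomorphism away from the fiber over $s=0$ and turns that fiber into a divisor with normal crossing support. The preimage of a small disc is then covered by finitely many unit polydiscs, on each of which
$$s=c\,z_1^{a_1}\cdots z_p^{a_p},\qquad\pi^*\Omega\asymp|z_1|^{2b_1}\cdots|z_p|^{2b_p}\,dV_{\mathbb C^n},$$
with $c\ne0$, $1\le p\le n$ and integers $a_j\ge1$, $b_j\ge0$. Near $s=0$, the measure $f_*\Omega$ is comparable to the sum of the pushforwards of these model measures.

A model is a product measure. The arguments of the $z_j$ are uniformly distributed, and $x_j:=-a_j\log|z_j|^2$ has density proportional to $e^{-\beta_jx_j}$ on $(0,\infty)$, where $\beta_j=(b_j+1)/a_j$. So its pushforward is rotation invariant, and the density of $x:=-\log|s/c|^2=\sum x_j$ is proportional to
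$$e^{-\beta_1x}*\cdots*e^{-\beta_px}=e^{-\beta x}\int_{[0,x]}\frac{(x-y)^{N-1}}{(N-1)!}\,d\sigma(y).$$
Here $\beta=\min\beta_j$ is attained $N$ times, and $\sigma$ is the convolution of the measures $e^{-(\beta_j-\beta)y}dy$ with $\beta_j>\beta$ (the unit mass at $0$ if there are none). As $\sigma$ is finite and nonzero, this density is $\asymp x^{N-1}e^{-\beta x}$ for large $x$. Since $\sqrt{-1}\,ds\wedge d\bar s$ is a constant times $|s|^2dx\,d\arg s$, each model satisfies an estimate of the form \eqref{asymp}. In the finite sum, the term with the least $\beta$, and among those the largest $N$, dominates. This proves \eqref{asymp} almost everywhere, hence for all small $s\neq0$ by continuity.

By \eqref{asymp}, radial segments and circles in $\{0<|s|\le r\}$ have length $O(r^{\beta/2})$. So every point of $Y$ has neighborhoods whose regular parts have arbitrarily small diameter, and the distance of $(Y_{reg},\omega_Y)$ extends continuously to $Y\times Y$. The extension is positive off the diagonal, because two distinct points are separated by a compact annulus in $Y_{reg}$. A continuous metric on a compact Hausdorff space induces its topology. Thus $Y$ with this metric is compact, and is the completion of its dense subset $Y_{reg}$. The completion of a length space is a length space.

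In the product case $\Omega$ is a constant multiple of $\Omega_1\wedge\Omega_2$, so $\psi_1+\psi_2$ plus a constant solves \eqref{gke}. By uniqueness $\omega_Y=\omega_{Y_1}+\omega_{Y_2}$. Hence $\overline Y$ is the metric product $\overline Y_1\times\overline Y_2$, and the theorem follows.
\end{proof}

\section{Proofs of Theorems \ref{thm2}, \ref{thm3} and \ref{thm4}}\label{sec4}

We work under the hypotheses of Theorem \ref{thm4}, and all limits are taken as $t\to T$. Let $d_t$ be the distance of $\omega(t)$, let $D$ be the diameter of $\overline Y$, and put
$$d(x,y):=d_Y(f(x),f(y)),\qquad x,y\in X_{reg}.$$
The set $X\setminus X_{reg}$ is a proper analytic subset, and we ignore it in integrals against $\mu$ and $\mu_t$.

\subsection{The fibration is almost $1$-Lipschitz}
On $X_{reg}$, let $\lambda_1\ge\dots\ge\lambda_k>0$ be the nonzero eigenvalues of $f^*\omega_Y$ relative to $\omega(t)$. The operator norm of $df$ is $\sqrt{\lambda_1}$. Set $e_t:=(\sqrt{\lambda_1}-1)_+$, extended by zero to $X$.

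\begin{lem}\label{lem1}
$\int_Xe_t^2\,d\mu_t\to0$.
\end{lem}

\begin{proof}
The current $f^*\omega_Y$ is positive and lies in $f^*[\chi]$, and $(f^*\chi)^{k+1}=0$. Therefore
\begin{equation}\label{trace1}
\int_X\sum_j\lambda_j\,d\mu_t\le\frac{n\,f^*[\chi]\cdot[\omega(t)]^{n-1}}{[\omega(t)]^n}\longrightarrow\frac{n\binom{n-1}{k-1}}{\binom nk}=k .
\end{equation}
Fix a smooth complex complement $\mathcal H$ to $\ker df$ in $T^{1,0}X_{reg}$, and let $q_t$ be the trace of $\omega(t)|_{\mathcal H}$ with respect to $f^*\omega_Y|_{\mathcal H}$. If $\mathcal H$ were $\omega(t)$-orthogonal to the fibers, this trace would equal $\sum\lambda_j^{-1}$. The orthogonal lift of a vector is its shortest lift, so in general $\sum\lambda_j^{-1}\le q_t$. Since $q_t$ is linear in $\omega(t)$, hypothesis (1) gives
\begin{equation}\label{trace2}
\int_X\theta\sum_j\lambda_j^{-1}d\mu\le\int_X\theta q_t\,d\mu\longrightarrow km,\qquad m:=\int_X\theta\,d\mu,
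\end{equation}
for any $\theta\in C_c^\infty(X_{reg})$ with $0\le\theta\le1$.

Define $w_t:X\to[0,1]$ by $w_t\mu_t=\min(\mu_t,\theta\mu)$. By (2), $\int w_t\,d\mu_t\to m$. For $\lambda>0$ and $0\le w\le1$ we have
$$(\sqrt\lambda-1)_+^2\le\lambda+w(\lambda^{-1}-2),$$
since this is clear for $w=0$ and $w=1$. Sum over $j$, integrate, and use \eqref{trace1} and \eqref{trace2}:
$$\limsup\int_Xe_t^2\,d\mu_t\le k+km-2km=k(1-m).$$
We can choose $\theta$ with $m$ arbitrarily close to $1$.
\end{proof}

\subsection{Convergence of distances in measure}
The lower bound for $d_t$ uses the segment inequality of Cheeger and Colding \cite[Theorem 2.11]{CC}. We repeat its short proof, in a form that needs no diameter bound for $\omega(t)$.

\begin{lem}\label{lem2}
$\iint(d-d_t)_+\,d\mu\,d\mu\to0$.
\end{lem}

\begin{proof}
Fix $t$. Almost every pair $(x,y)$ is joined by a unique minimal geodesic $\gamma_{xy}:[0,1]\to X$, and for almost every pair this geodesic lies in $X_{reg}$. Indeed, take $x\in X_{reg}$ and normal coordinates on the complement of its cut locus. There $X\setminus X_{reg}$ is a countable union of submanifolds of real dimension at most $2n-2$, so its radial projection to the sphere $S^{2n-1}$ has measure zero.

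For such a pair, $f\circ\gamma_{xy}$ is a path in $Y_{reg}$, and so
$$d(x,y)\le d_t(x,y)\int_0^1\big(1+e_t(\gamma_{xy}(s))\big)\,ds .$$
Moreover $(d-d_t)_+=0$ where $d_t\ge D$. Using the symmetry in $x$ and $y$, we obtain
\begin{equation}\label{segment}
\iint(d-d_t)_+\,d\mu_t\,d\mu_t\le2D\int_{1/2}^1\int_X\int_{B_t(x,D)}e_t(\gamma_{xy}(s))\,d\mu_t(y)\,d\mu_t(x)\,ds .
\end{equation}
Write $d\mu_t=J(r,\xi)\,dr\,d\xi$ in polar coordinates about $x$. By (3) and the infinitesimal Bishop-Gromov inequality, $J(r,\xi)\le CJ(sr,\xi)$ for $\frac12\le s\le1$ and $r\le D$ before the cut point, with $C=C(n,\Lambda,D)$. The substitution $r\mapsto sr$ bounds the innermost integral in \eqref{segment} by $2C\int_Xe_t\,d\mu_t$, which tends to zero by Lemma \ref{lem1}. Since $(d-d_t)_+\le D$, hypothesis (2) allows us to replace $\mu_t$ by $\mu$ on the left of \eqref{segment}.
\end{proof}

For the upper bound we average over straight segments in a chart, a device of Demailly, Peternell and Schneider \cite{DPS}.

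\begin{lem}\label{lem3}
If $0\le\theta\in C_c^\infty(X_{reg}\times X_{reg})$, then $\limsup\iint\theta\,(d_t^2-d^2)\,d\mu\,d\mu\le0$.
\end{lem}

\begin{proof}
Let $g_t$ and $g$ be the symmetric tensors associated with $\omega(t)$ and $f^*\omega_Y$. Fix $\delta>0$ and $x_0,y_0\in X_{reg}$. Lift an almost shortest path from $f(x_0)$ to $f(y_0)$, starting at $x_0$, and continue to $y_0$ inside the connected fiber. The second part has $g$-length zero. After smoothing and reparametrizing, we obtain an immersed curve $\gamma:[0,1]\to X_{reg}$ from $x_0$ to $y_0$ with
$$\int_0^1g(\dot\gamma,\dot\gamma)\,ds<d(x_0,y_0)^2+\delta .$$
(Use constant speed for $g$ plus a small multiple of a fixed Riemannian metric.)

Extend $\gamma$ to a local diffeomorphism from a convex neighborhood $W$ of $[0,1]\times\{0\}$ in $\mathbb R^{2n}$ to $X_{reg}$, and pull back $g_t$ and $g$ to $W$. Small neighborhoods $U,V\subset W$ of the two endpoints serve as charts at $x_0$ and $y_0$. On $U\times V$,
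$$d_t(x,y)^2\le Q_t(x,y):=\int_0^1g_t|_{x+s(y-x)}(y-x,y-x)\,ds .$$
Define $Q$ from $g$ in the same way. After shrinking $U$ and $V$, we have $Q<d^2+\delta$ on $U\times V$.

Suppose $\theta$ is supported in $U\times V$, and write $\theta\,d\mu\,d\mu=\vartheta\,dx\,dy$. The substitution $z=x+s(y-x)$, $\xi=y-x$ gives
$$\iint\theta Q_t\,d\mu\,d\mu=\int_W(g_t)_{ab}P^{ab}\,dz,\quad P^{ab}(z)=\int_0^1\!\!\int\vartheta(z-s\xi,z+(1-s)\xi)\,\xi^a\xi^b\,d\xi\,ds .$$
The functions $P^{ab}$ are smooth, compactly supported in $W$ and independent of $t$. By (1), the integral converges to $\iint\theta Q\,d\mu\,d\mu$. Hence
$$\limsup\iint\theta\,(d_t^2-d^2)\,d\mu\,d\mu\le\delta\iint\theta\,d\mu\,d\mu .$$
A partition of unity extends this inequality to every $\theta$, and then we let $\delta\to0$.
\end{proof}

Since $(d_t-d)^2\le|d_t^2-d^2|\le(d_t^2-d^2)+4D(d-d_t)_+$, Lemmas \ref{lem2} and \ref{lem3} show that
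\begin{equation}\label{inmeasure}
d_t\to d\quad\text{in measure with respect to }\mu\times\mu .
\end{equation}

\subsection{Gromov-Hausdorff convergence}
The passage from \eqref{inmeasure} to the conclusion is of a kind familiar for metric measure spaces \cite[Chapter $3\frac12$]{Gr}. Volume comparison is used in the same way as in \cite{ZZ1,Z}.

\begin{proof}[Proof of Theorem \ref{thm4}]
By \eqref{inmeasure} there are $\delta_t\to0^+$ such that $\{|d_t-d|>\delta_t\}$ has measure at most $\delta_t^2$. Let
$$G_t:=\big\{x\in X_{reg}:\ \mu\{y:|d_t(x,y)-d(x,y)|>\delta_t\}\le\delta_t\big\}.$$
Then $\mu(X\setminus G_t)\le\delta_t$, and so $\mu_t(G_t)\to1$ by (2). Fix $r\in(0,1)$. Since $\overline Y$ is compact and $\mu$ is positive, the preimage in $X_{reg}$ of every $r$-ball of $\overline Y$ has $\mu$-measure at least some $c>0$. Take $t$ so close to $T$ that $2\delta_t<\min(c,r)$. Then each such preimage meets $G_t$, that is, $f(G_t)$ is $r$-dense in $\overline Y$.

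For $x,x'\in G_t$ we can likewise find $y$ with $d(x',y)<r$ such that $|d_t-d|\le\delta_t$ at both $(x,y)$ and $(x',y)$. The triangle inequality gives
\begin{equation}\label{distortion}
|d_t(x,x')-d(x,x')|\le\delta_t+d_t(x',y)+d(x',y)\le3r .
\end{equation}

Finally, $G_t$ is $r$-dense in $(X,d_t)$ for $t$ close to $T$. Otherwise, as $X$ is connected, some point $z$ has distance exactly $r$ from $G_t$. The open ball $B_t(z,r)$ misses $G_t$, while $B_t(z,D+5)$ contains $G_t$ by \eqref{distortion}. Bishop-Gromov comparison yields
$$\mu_t(G_t)\le C(n,\Lambda,D,r)\,\mu_t(X\setminus G_t),$$
which is impossible once $\mu_t(G_t)$ is close to $1$.

So $f$ maps an $r$-dense subset of $(X,d_t)$ onto an $r$-dense subset of $\overline Y$ with distortion at most $3r$. Since $r$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{thm2} and \ref{thm3}]
Theorem \ref{thm1} shows that $\overline Y$ is compact, and Proposition \ref{prop1} gives (1) and (2). Condition (3) is the hypothesis of Theorem \ref{thm2}. For \eqref{cm1} and \eqref{cm2}, the equation itself gives $Ric(\omega(t))\ge-2\omega(t)$ when $\varepsilon\le\frac12$. Hence Theorem \ref{thm4} applies.
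\end{proof}

\begin{rem}
The extension in the last remark of \cite{Z} is covered as well. It concerns finite products of Calabi-Yau fibrations, each of which is a submersion or has a curve as its base. There $S$ is still a divisor or empty, which is all that Section \ref{sec2} uses about $S$, and $\omega_Y$ still splits, so $\overline Y$ is compact and homeomorphic to $Y$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BJ} S. Boucksom and M. Jonsson, \emph{Tropical and non-Archimedean limits of degenerating families of volume forms}, J. \'Ec. polytech. Math. 4 (2017).

\bibitem{CC} J. Cheeger and T. H. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996).

\bibitem{DP} J.-P. Demailly and N. Pali, \emph{Degenerate complex Monge-Amp\`ere equations over compact K\"ahler manifolds}, Internat. J. Math. 21 (2010).

\bibitem{DPS} J.-P. Demailly, T. Peternell and M. Schneider, \emph{K\"ahler manifolds with numerically effective Ricci class}, Compositio Math. 89 (1993).

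\bibitem{EFM} D. Eriksson, G. Freixas i Montplet and C. Mourougane, \emph{Singularities of metrics on Hodge bundles and their topological invariants}, Algebr. Geom. 5 (2018).

\bibitem{EGZ08} P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{A priori $L^\infty$-estimates for degenerate complex Monge-Amp\`ere equations}, Int. Math. Res. Not. (2008); arXiv:0712.3743.

\bibitem{EGZ09} P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{Singular K\"ahler-Einstein metrics}, J. Amer. Math. Soc. 22 (2009).

\bibitem{FL} F. T.-H. Fong and J. Liu, \emph{Gromov-Hausdorff convergence of constant scalar curvature K\"ahler metrics near the canonical class}, arXiv:2610.21934.

\bibitem{FZ} F. T.-H. Fong and Z. Zhang, \emph{The collapsing rate of the K\"ahler-Ricci flow with regular infinite time singularity}, J. Reine Angew. Math. 703 (2015).

\bibitem{FGS} X. Fu, B. Guo and J. Song, \emph{Geometric estimates for complex Monge-Amp\`ere equations}, J. Reine Angew. Math. 765 (2020).

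\bibitem{Gr} M. Gromov, \emph{Metric structures for Riemannian and non-Riemannian spaces}, Birkh\"auser, 1999.

\bibitem{He} H.-J. Hein, \emph{Gravitational instantons from rational elliptic surfaces}, J. Amer. Math. Soc. 25 (2012).

\bibitem{LaT} G. La Nave and G. Tian, \emph{A continuity method to construct canonical metrics}, Math. Ann. 365 (2016).

\bibitem{LTZ} M.-C. Lee, V. Tosatti and J. Zhang, \emph{Gromov-Hausdorff limits of immortal K\"ahler-Ricci flows}, arXiv:2602.19913.

\bibitem{LiT} Y. Li and V. Tosatti, \emph{On the collapsing of Calabi-Yau manifolds and K\"ahler-Ricci flows}, arXiv:2107.00836.

\bibitem{ST07} J. Song and G. Tian, \emph{The K\"ahler-Ricci flow on surfaces of positive Kodaira dimension}, Invent. Math. 170 (2007).

\bibitem{ST12} J. Song and G. Tian, \emph{Canonical measures and K\"ahler-Ricci flow}, J. Amer. Math. Soc. 25 (2012).

\bibitem{STZ} J. Song, G. Tian and Z. L. Zhang, \emph{Collapsing behavior of Ricci-flat K\"ahler metrics and long time solutions of the K\"ahler-Ricci flow}, arXiv:1904.08345.

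\bibitem{Sz} G. Sz\'ekelyhidi, \emph{Gromov-Hausdorff limits of collapsing Calabi-Yau fibrations}, arXiv:2505.14939.

\bibitem{TWY} V. Tosatti, B. Weinkove and X. Yang, \emph{The K\"ahler-Ricci flow, Ricci-flat metrics and collapsing limits}, Amer. J. Math. 140 (2018).

\bibitem{Y} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978).

\bibitem{Z} Y. Zhang, \emph{Collapsing limits of the K\"ahler-Ricci flow and the continuity method}, arXiv:1705.01434.

\bibitem{ZZ1} Y. Zhang and Z. L. Zhang, \emph{The continuity method on minimal elliptic K\"ahler surfaces}, Int. Math. Res. Not. (2019).

\bibitem{ZZ2} Y. Zhang and Z. L. Zhang, \emph{The continuity method on Fano fibrations}, arXiv:1612.01348.

\end{thebibliography}

\end{document}
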